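\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmbb}{Theorem B$'$}
\newtheorem*{corcc}{Corollary C$'$}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Invariant measures and shadowing: a short proof]
{A short proof of the Li--Oprocha theorems on invariant measures
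and the shadowing property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Oprocha proved that every invariant measure of a transitive system with
the shadowing property is a limit of measures on odometers, and also a limit of
ergodic measures on almost 1-1 extensions of odometers whose entropies tend to
any prescribed value not exceeding its own. We obtain both theorems from one
short construction, which rests on counting rearrangements of a word and on the
pigeonhole principle. It uses neither the ergodic decomposition nor an ergodic
theorem. The construction also gives more: the supports are strictly ergodic,
and every entropy below that of the given measure is attained exactly, with no
assumption of expansiveness or upper semi-continuity.
\end{abstract}
\maketitle

\section{Introduction}

Tracing of approximate orbits has been a source of invariant measures since
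Bowen's work on Axiom~A diffeomorphisms \cite{B71,B75}. Under periodic
specification, periodic measures are dense among all invariant measures, by a
theorem of Sigmund \cite{Sig}. Approximation by ergodic measures with little
loss of entropy was obtained from properties of specification type by
Eizenberg, Kifer and Weiss \cite{EKW} and by Pfister and Sullivan \cite{PS}.

If the system has the shadowing property but is not expansive, two difficulties
appear. There may be no periodic points, and the points tracing a given
collection of pseudo-orbits may carry much more entropy than the collection
itself. Moothathu and Oprocha \cite{MO} showed that regularly recurrent points
are available in place of periodic ones. Li and Oprocha \cite{LO} then overcame
both difficulties and proved the following two theorems, the main results of
their paper.

\begin{thma}
In a transitive dynamical system with the shadowing property, every invariant
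measure is a limit of ergodic measures supported on odometers. Consequently,
the ergodic measures form a residual subset of the space of invariant measures.
\end{thma}

\begin{thmb}
Let $\mu$ be an invariant measure of a transitive dynamical system $(X,T)$ with
the shadowing property, and let $0\leq c\leq h_\mu(T)$. Then there are ergodic
measures $\mu_n$, each supported on an almost 1-1 extension of an odometer,
with $\mu_n\to\mu$ and $h_{\mu_n}(T)\to c$.
\end{thmb}

Both $c$ and $h_\mu(T)$ may be infinite. Moreover, instead of transitivity it
suffices to assume that the support of $\mu$ lies in one chain-recurrent class
\cite[Theorems~3.4 and~4.3]{LO}. We give a short proof of the two theorems in
this generality, by proving the following stronger statement.

\begin{thmbb}
Let $(X,T)$ have the shadowing property, let $\mu$ be an invariant measure whose
support lies in one chain-recurrent class, and let $\cU$ be a neighborhood of
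$\mu$ in the space of invariant measures.
\begin{enumerate}
\item Some ergodic measure in $\cU$ has an odometer as its support.
\item For every $0\leq c<h_\mu(T)$ there is $\nu\in\cU$ with $h_\nu(T)=c$ whose
support is a strictly ergodic almost 1-1 extension of an odometer.
\end{enumerate}
\end{thmbb}

This also sharpens \cite[Corollary~C]{LO}, whose first part gives entropies
between $c$ and $c+\eps$.

\begin{corcc}
Let $(X,T)$ be transitive with the shadowing property, let $0\leq c<\htop(X,T)$,
and let $V_c$ be the space of invariant measures of entropy at least $c$.
\begin{enumerate}
\item The measures of entropy exactly $c$ supported on strictly ergodic almost
1-1 extensions of odometers are dense in $V_c$.
\item When $\mu\mapsto h_\mu(T)$ is upper semi-continuous, the ergodic measures
of entropy $c$ are residual in $V_c$.
\end{enumerate}
\end{corcc}

The only earlier proof of Theorem~B that we know is the original one. Later
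results on exact values of entropy use further hypotheses. Oprocha and Rego
\cite{OR} need shadowing only at one chain-recurrent point of a homeomorphism.
Using lemmas from \cite{LO}, they obtain ergodic approximations of entropy at
least $c$, and of entropy exactly $c$ if the map is entropy expansive. Hou, Lin,
Tian, Yuan and Zhao \cite{HLTYZ} use nested horseshoes to obtain strictly
ergodic approximations of exact entropy for, among others, transitive expansive
systems with shadowing. They also prescribe the integral of a function, which we
do not. Strictly ergodic subsystems of intermediate entropy in further classes
of systems were found by Arbieto, Oprocha and Rego \cite{AOR}. We have not found
Theorem~B$'$(2) in the literature without a form of expansiveness.

Let us indicate where the simplification lies. The proof in \cite{LO} splits
$\mu$ and its entropy into ergodic components, and takes separated sets of
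typical points for these components from \cite[Proposition~2.1]{PS}. It runs
one induction for Theorem~A and another for Theorem~B. Each step of the latter
maps a subsystem of a power of $T$ onto a full shift, chooses there a minimal
subshift of almost full entropy, lifts it to a minimal set, closes up orbit
segments in that set, and applies shadowing again. We keep the outer scheme of
\cite{MO,LO}, namely repeated shadowing with summable errors, and the entropy of
the limit is estimated as in \cite[Lemma~4.2]{LO}. The steps just listed are
replaced by two counting arguments.
\begin{itemize}
\item We round $\mu$, ergodic or not, to a probability vector on a separated
set, and count the words having exactly these frequencies
(Section~\ref{sec:3}). Zero, finite and infinite entropy are treated together.
\item In the inductive step nothing has to be connected. An orbit observed
$q+1$ times visits one of $q$ small sets twice, and we cut out the piece
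between the two visits. This costs at most a factor $q^3$ in the count
(Lemma~\ref{lem:refine}). One induction then gives both theorems.
\end{itemize}

Several ingredients are borrowed. For a single periodic pseudo-orbit, cutting
between two nearby visits appears in a note of Kawaguchi \cite[Lemma~3.3]{Kaw}.
Using all blocks equally often, to get unique ergodicity while keeping entropy,
is the idea of Grillenberger's construction \cite{Gri}. Counting words with
given frequencies is the method of types of information theory
\cite[Section~11.1]{CT}. Lemma~\ref{lem:round} is an elementary substitute for
Katok's entropy formula \cite{Kat}, and its proof uses compact subsets of the
atoms of a partition, as in Misiurewicz's proof of the variational principle
\cite{Mis}. The examples in \cite{LO}, including the one stated there as
Theorem~D, are a separate matter and are not discussed here.

Section~\ref{sec:2} fixes notation and states the standard facts that we use.
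In Section~\ref{sec:3} we pass from an invariant measure to a finite family of
pseudo-orbits. In Section~\ref{sec:4} we pass from such a family to a minimal
set, and deduce all the statements above.

\section{Preliminaries}\label{sec:2}

\subsection{Topological dynamics}
A \emph{dynamical system} $(X,T)$ consists of a compact metric space $(X,d)$ and
a continuous map $T\colon X\to X$, not necessarily invertible. We rescale $d$ so
that $\diam X\leq1$. The words ``within $\eps$'' mean ``at distance at most
$\eps$''.

A point $z$ is \emph{regularly recurrent} if for each $\eps>0$ there is $n\in\N$
with $d(T^{jn}z,z)\leq\eps$ for all $j\geq0$. As in \cite{LO}, an
\emph{odometer} is an equicontinuous system which is the orbit closure of a
regularly recurrent point; periodic orbits are included. An extension is
\emph{almost 1-1} if the points which are alone in their fibers form a residual
set. We use the following classical fact, see \cite[Theorem~5.1]{Dow}.

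\begin{thm}\label{thm:toeplitz}
The orbit closure of a regularly recurrent point is minimal and is an almost 1-1
extension of an odometer.
\end{thm}

\subsection{Chains, shadowing and blocks}
A sequence $(x_i)_{i\geq0}$ with $d(Tx_i,x_{i+1})<\delta$ for all $i$ is a
\emph{$\delta$-pseudo-orbit}. A finite sequence $(x_i)_{i=0}^l$, $l\geq1$, with
this property is a \emph{$\delta$-chain with $l$ steps} from $x_0$ to $x_l$. A
set \emph{lies in one chain-recurrent class} if for all its points $x,y$ and all
$\delta>0$ there is a $\delta$-chain in $X$ from $x$ to $y$. In a transitive
system this holds for $X$ itself. A point $x$ \emph{$\eps$-traces} $(x_i)$ if
$d(T^ix,x_i)<\eps$ for all $i$. The \emph{shadowing property} means that for
each $\eps>0$ there is $\delta>0$ such that every $\delta$-pseudo-orbit is
$\eps$-traced by some point.

A \emph{block} of length $n$ is an element of $X^n$. For blocks of equal length
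put $d(u,v)=\max_i d(u_i,v_i)$. A set of blocks of equal length is
\emph{$\gamma$-separated} if $d(u,v)>\gamma$ for any two of its elements
$u\neq v$. We write $O_n(x)=(x,Tx,\dots,T^{n-1}x)$, and call $S\subset X$
\emph{$(n,\gamma)$-separated} if $O_n(S)$ is $\gamma$-separated.

\begin{defn}
A \emph{$\delta$-family} of length $n$ is a finite nonempty set $W\subset X^n$
such that every infinite concatenation of blocks from $W$ is a
$\delta$-pseudo-orbit. We put $h(W)=\frac1n\log|W|$. A finite nonempty
concatenation of blocks from $W$ is \emph{balanced} if all blocks of $W$ are
used in it the same number of times.
\end{defn}

\subsection{Measures}
The weak$^*$ topology on Borel probability measures on $X$ is induced by the
metric
\[
D(\mu,\nu)=\sup\Bigl\{\int f\,d\mu-\int f\,d\nu\colon
f\text{ is $1$-Lipschitz}\Bigr\}\leq1
\]
(see \cite[Chapter~11]{Dud}). The \emph{empirical measure} $\E(w)$ of a block
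$w$ of length $n$ gives mass $1/n$ to each entry of $w$, counted with
multiplicity. Put $\E_n(x)=\E(O_n(x))$, and let $M_T(X)$ be the space of
invariant measures. The following are immediate from the definitions.
\begin{enumerate}
\item[(M1)] $D(\E(u),\E(v))\leq d(u,v)$ for blocks $u,v$ of equal length.
\item[(M2)] $D$ is jointly convex, for finite and for integral averages. In
particular, deleting a proportion $\theta<1$ of the entries of a block moves
its empirical measure by at most $\theta$.
\item[(M3)] $\mu=\int\E_n(x)\,d\mu(x)$ for all $\mu\in M_T(X)$ and $n\in\N$.
\end{enumerate}
The ergodic measures form a $G_\delta$ subset of $M_T(X)$
\cite[Proposition~5.7]{DGS}. A minimal system with only one invariant measure is
\emph{strictly ergodic}; this measure is then ergodic and has full support.

\subsection{Entropy}
Our reference is \cite{Wal}. For a probability vector $p$ put
$H(p)=-\sum_sp_s\log p_s$. For a finite Borel partition $\cP$ let $H_\mu(\cP)$
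be the entropy of the vector $(\mu(P))_{P\in\cP}$, and let
$\cP^m=\bigvee_{t=0}^{m-1}T^{-t}\cP$. Then
\begin{gather*}
h_\mu(T,\cP)=\inf_m\tfrac1mH_\mu(\cP^m),\qquad
h_\mu(T)=\sup_{\cP}h_\mu(T,\cP),\\
\htop(X,T)=\lim_{\gamma\to0}\limsup_{m\to\infty}\tfrac1m\log s_m(X,\gamma),
\end{gather*}
where $s_m(X,\gamma)$ is the largest cardinality of an $(m,\gamma)$-separated
subset of $X$. The function $\mu\mapsto h_\mu(T)$ is affine on $M_T(X)$, and by
the variational principle its supremum is $\htop(X,T)$. Equicontinuous systems
have entropy zero.

Let $p$ be a rational probability vector on a finite set $S$, and let $r$ run
through the multiples of a common denominator of its entries. Denote by
$\Omega_r(p)$ the set of words in $S^r$ in which each $s\in S$ occurs exactly
$rp_s$ times. By Stirling's formula,
\begin{equation}\label{eq:types}
\log|\Omega_r(p)|=\log\frac{r!}{\prod_s(rp_s)!}=rH(p)+o(r)
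\qquad(r\to\infty).
\end{equation}

\section{Invariant measures and families of pseudo-orbits}\label{sec:3}

In this section we replace an invariant measure $\mu$ by a large separated
$\delta$-family whose blocks are all distributed almost like $\mu$. We first
round $\mu$ to a probability vector $p$ on a separated set. Then we join orbit
segments of points of this set by short chains, in all orders with frequencies
$p$. It is important that the separation constant does not depend on $\delta$.
Shadowing is not needed yet.

\begin{lem}\label{lem:round}
Let $\mu\in M_T(X)$ and let $b<h_\mu(T)$ be real. There is $\gamma_0>0$ such
that for all $\gamma\in(0,\gamma_0)$ and $m\in\N$ there are an
$(m,\gamma)$-separated set $S\subset\supp\mu$ and a rational probability vector
$p$ on $S$ with
\[
H(p)>bm\qquad\text{and}\qquad
D\Bigl(\sum_{s\in S}p_s\E_m(s),\mu\Bigr)<2\gamma.
\]
\end{lem}

\begin{proof}
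Take a Borel partition $\cP=\{P_1,\dots,P_l\}$ with $h_\mu(T,\cP)>b$. By
regularity of $\mu$, there are compact sets $C_i\subset P_i$ with
$\mu(P_i\setminus C_i)$ so small that the partition
\[
\cR=\{C_1\cup\dots\cup C_l,\ P_1\setminus C_1,\ \dots,\ P_l\setminus C_l\}
\]
satisfies $H_\mu(\cR)<h_\mu(T,\cP)-b$. Choose $\gamma_0>0$ so that points of
different sets $C_i$ are more than $2\gamma_0$ apart. Then two points which lie
in one atom of $\cR$ and are within $2\gamma_0$ of each other lie in one atom of
$\cP$.

Let $S$ be a maximal $(m,\gamma)$-separated subset of $\supp\mu$. It is finite,
and by maximality there is a Borel partition $\cQ=\{Q_s\colon s\in S\}$ of
$\supp\mu$ with $d(O_m(x),O_m(s))\leq\gamma$ for $x\in Q_s$. Put $p_s=\mu(Q_s)$.
By the choice of $\gamma_0$, the partition $\cQ\vee\cR^m$ refines $\cP^m$ on
$\supp\mu$. Hence
\[
m\,h_\mu(T,\cP)\leq H_\mu(\cP^m)\leq H(p)+mH_\mu(\cR),
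\]
which gives $H(p)>bm$. By (M1)--(M3) we have
$D(\sum_sp_s\E_m(s),\mu)\leq\gamma$. It remains to replace $p$ by a sufficiently
close rational probability vector.
\end{proof}

From now on $c$ may be negative. This is how odometers will be obtained.

\begin{lem}\label{lem:family}
Let $\mu\in M_T(X)$ have its support in one chain-recurrent class, and let
$c<h_\mu(T)$ be real. There is $\gamma_0>0$ such that for all
$\gamma\in(0,\gamma_0)$ and $\delta>0$ there is a $\gamma$-separated
$\delta$-family $W$ with $h(W)>c$ and $D(\E(w),\mu)<3\gamma$ for all $w\in W$.
\end{lem}

\begin{proof}
Fix $b\in(c,h_\mu(T))$, take $\gamma_0$ from Lemma~\ref{lem:round}, and let
$\gamma$ and $\delta$ be given. The pairs $(x,y)$ joined by a $\delta$-chain
with at most $M$ steps form an open subset of $X\times X$, increasing with $M$.
By compactness, it contains $\supp\mu\times\supp\mu$ for some $M$. Choose $m$
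with
\begin{equation}\label{eq:m}
2M/m<\gamma\qquad\text{and}\qquad bm-2\log M>cm+2|c|M,
\end{equation}
and take $S$ and $p$ from Lemma~\ref{lem:round}.

Fix $x_*\in\supp\mu$. For each $s\in S$ take $\delta$-chains with at most $M$
steps from $x_*$ to $s$ and from $T^ms\in\supp\mu$ to $x_*$. Removing their last
entries gives blocks $\alpha_s$ and $\beta_s$ with lengths in $\{1,\dots,M\}$.
Put $L_s=\alpha_s\,O_m(s)\,\beta_s$. Every infinite concatenation of the blocks
$L_s$ is a $\delta$-pseudo-orbit.

Sort the words $(s_1,\dots,s_r)\in\Omega_r(p)$ into at most $M^{2r}$ classes,
according to the list of lengths of
$\alpha_{s_1},\beta_{s_1},\dots,\alpha_{s_r},\beta_{s_r}$. Let $W$ consist of
the blocks $L_{s_1}\cdots L_{s_r}$ given by a largest class. These blocks have a
common length $n$, with $rm\leq n\leq r(m+2M)$, and the segments $O_m(s_i)$
occupy the same positions in all of them. So different words give blocks more
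than $\gamma$ apart, and $W$ is a $\gamma$-separated $\delta$-family. For large
$r$, \eqref{eq:types} and \eqref{eq:m} give
\[
\log|W|\geq r\bigl(H(p)-2\log M\bigr)+o(r)>r(cm+2|c|M)\geq cn.
\]
Finally, the connecting blocks make up a proportion at most $2M/m<\gamma$ of any
$w\in W$, and what is left after deleting them has empirical measure exactly
$\sum_sp_s\E_m(s)$. Thus $D(\E(w),\mu)<3\gamma$ by (M2).
\end{proof}

\section{Realization of entropy on almost 1-1 extensions of odometers}
\label{sec:4}

We now turn a family of pseudo-orbits into a minimal set. The next lemma makes
the jumps of a family as small as we please, with arbitrarily little loss in
$h(W)$. We apply it repeatedly, discarding surplus blocks each time. In the
limit we get a true orbit, whose recurrence, statistics and entropy can be read
off from the families.

\begin{lem}\label{lem:refine}
Assume that every $\delta$-pseudo-orbit is $\eps$-traced. Let $c\in\R$ and
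$\gamma>2\eps$, and let $W$ be a $\gamma$-separated $\delta$-family with
$h(W)>c$. Then for every $\delta'>0$ there is a $(\gamma-2\eps)$-separated
$\delta'$-family $W'$ with $h(W')>c$, each block of which is within $\eps$ of a
balanced concatenation of blocks from $W$.
\end{lem}

\begin{proof}
Partition $X$ into $q$ sets of diameter less than $\delta'$. Let $n$ be the
length of $W$, and let $A$ be the set of balanced concatenations of $r$ blocks
from $W$. Its elements have length $N=rn$. Since $\log|W|>cn$, formula
\eqref{eq:types} for the uniform vector on $W$ lets us fix $r$ with
\[
|A|>q^3e^{cN}.
\]
For each $a=(a_1,\dots,a_q)\in A^q$, tracing gives a point $x_a$ such that
$O_{qN}(x_a)$ is within $\eps$ of $a_1\cdots a_q$. Among the $q+1$ points
$x_a,T^Nx_a,\dots,T^{qN}x_a$ there are two, say $T^{iN}x_a$ and $T^{jN}x_a$ with
$0\leq i<j\leq q$, in the same set $U$ of the partition. There are at most $q^3$
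triples $(i,j,U)$, so we can fix one which works for at least $|A|^q/q^3$ tuples
$a$. Put $t=j-i$. A given middle part $a_{i+1}\cdots a_j$ belongs to at most
$|A|^{q-t}$ of these tuples, so the number of their different middle parts is at
least
\[
|A|^t/q^3\geq\bigl(|A|/q^3\bigr)^t>e^{ctN}.
\]
For each of these middle parts select one such tuple $a$, and put the block
$O_{tN}(T^{iN}x_a)$ into $W'$.

Every block of $W'$ is an orbit segment whose first entry lies in $U$ and whose
last entry is mapped into $U$. Hence $W'$ is a $\delta'$-family. Each block is
within $\eps$ of its middle part, which is a balanced concatenation. Different
middle parts are more than $\gamma$ apart, so the corresponding blocks are more
than $\gamma-2\eps$ apart. In particular they are distinct, and $h(W')>c$.
\end{proof}

\begin{prop}\label{prop:limit}
Let $(X,T)$ have the shadowing property, and let $\eps,\delta>0$ be such that
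every $\delta$-pseudo-orbit is $\eps$-traced. Let $c\in\R$, and let $W$ be a
$5\eps$-separated $\delta$-family with $h(W)>c$. Then there is a regularly
recurrent point whose orbit closure $Y$ has the following properties.
\begin{enumerate}
\item $Y$ carries only one invariant measure, and this measure is within $2\eps$
of a convex combination of the measures $\E(w)$, $w\in W$.
\item If $c\geq0$, then $\htop(Y,T)=c$.
\item If $c<0$, then $(Y,T)$ is an odometer.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\eps_k=2^{-k}\eps$ and $\delta_0=\delta$. For $k\geq1$ choose
$\delta_k\in(0,\eps_k)$ so that every $\delta_k$-pseudo-orbit is
$\eps_k$-traced. We construct $\delta_k$-families $W_k$ of lengths $n_k$, with
$W_0\subset W$, such that for all $k\geq0$:
\begin{enumerate}
\item[(a)] $W_k$ is $(\eps+4\eps_k)$-separated and
$|W_k|=\lfloor e^{cn_k}\rfloor+1$;
\item[(b)] each block of $W_{k+1}$ is within $\eps_k$ of a balanced
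concatenation of blocks from $W_k$.
\end{enumerate}
A family of length $n$ has $h>c$ exactly when it has at least
$\lfloor e^{cn}\rfloor+1$ blocks. So we get $W_0$ by discarding blocks from $W$.
Given $W_k$, we apply Lemma~\ref{lem:refine} to it, with tracing accuracy
$\eps_k$ and $\delta'=\delta_{k+1}$, and again discard the surplus. The new
separation constant is $\eps+2\eps_k=\eps+4\eps_{k+1}$, as required.

Let $K_k$ be the set of $x\in X$ such that each of the blocks
$O_{n_k}(T^{jn_k}x)$, $j\geq0$, is within $2\eps_k$ of some block of $W_k$. This
set is closed, and it is nonempty by shadowing. Since
$2\eps_{k+1}+\eps_k=2\eps_k$, condition (b) gives $K_{k+1}\subset K_k$. Take
$z\in\bigcap_kK_k$, and let $Y$ be its orbit closure. From $z\in K_{k+1}$ and
(b) we get, for all $k,j\geq0$, that
\begin{equation}\label{eq:star}
O_{n_{k+1}}(T^{jn_{k+1}}z)\text{ is within $2\eps_k$ of a balanced
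concatenation from $W_k$.}
\end{equation}

The first entries of all blocks of $W_k$ are within $\delta_k$ of one point,
namely the image of the last entry of any fixed block of $W_k$. Hence
$d(T^{jn_k}z,z)\leq4\eps_k+2\delta_k$ for all $j\geq0$, and $z$ is regularly
recurrent.

(1) All balanced concatenations from $W_k$ have the same empirical measure
$\nu_k=|W_k|^{-1}\sum_{w\in W_k}\E(w)$. A segment of the orbit of $z$ of length
$m>2n_{k+1}$ becomes a concatenation of orbit blocks from \eqref{eq:star} once
at most $2n_{k+1}$ entries are deleted at its ends. By (M1) and (M2),
\[
D(\E_m(y),\nu_k)\leq2\eps_k+2n_{k+1}/m
\]
for all $y$ in the orbit of $z$, and by continuity for all $y\in Y$. Let $\nu$
be any invariant measure on $Y$. Integrating with respect to $\nu$, using (M2)
and (M3), and letting $m\to\infty$, we get $D(\nu,\nu_k)\leq2\eps_k$. Thus
$\nu=\lim_k\nu_k$ is unique, and $k=0$ gives the stated estimate.

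(2) Let $c\geq0$. Then $|W_k|\geq2$, so $n_{k+1}\geq2n_k$ by (b). Hence
$n_k\to\infty$, and $h(W_k)\to c$ by (a). By \eqref{eq:star}, every $w\in W_k$
is within $2\eps_k$ of $O_{n_k}(y_w)$ for some $y_w\in Y$. By (a), the points
$y_w$ form an $(n_k,\eps)$-separated set with $|W_k|$ elements. Therefore
$\htop(Y,T)\geq c$.

For the opposite inequality, note that at most $n_k|W_k|^{m/n_k+2}$ blocks of
length $m$ occur inside concatenations from $W_k$. Indeed, such a block is
determined by its starting position modulo $n_k$ and by the blocks of $W_k$ that
it meets. Since $z\in K_k$, the block $O_m(y)$ is within $2\eps_k$ of one of
them for every $y$ in the orbit of $z$, and hence for every $y\in Y$. Two points
of an $(m,4\eps_k)$-separated set cannot correspond to the same block, so
\[
\limsup_{m\to\infty}\tfrac1m\log s_m(Y,4\eps_k)\leq h(W_k).
\]
Letting $k\to\infty$ gives $\htop(Y,T)\leq c$.

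(3) If $c<0$, then each $W_k$ consists of a single block. So
$d(T^{jn_k}y,y)\leq4\eps_k$ for all $j\geq0$ and all $y$ in the orbit of $z$,
and hence for all $y\in Y$. On $Y$, every iterate of $T$ is therefore uniformly
within $4\eps_k$ of one of the finitely many continuous maps
$T^0,\dots,T^{n_k-1}$. As $k$ is arbitrary, $(Y,T)$ is equicontinuous, and so it
is an odometer.
\end{proof}

The statements from the introduction now follow quickly.

\begin{proof}[Proof of Theorem B$'$]
For part (1) put $c=-1$, and for part (2) take the given $c$. In both cases
$c<h_\mu(T)$, so Lemma~\ref{lem:family} provides $\gamma_0$. Choose
$\gamma\in(0,\gamma_0)$ so that $\cU$ contains all invariant measures within
$4\gamma$ of $\mu$. Put $\eps=\gamma/5$, and choose $\delta$ so that every
$\delta$-pseudo-orbit is $\eps$-traced. Take $W$ from Lemma~\ref{lem:family},
and then $Y$ and its unique invariant measure $\nu$ from
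Proposition~\ref{prop:limit}. By (M2) we have
$D(\nu,\mu)\leq2\eps+3\gamma<4\gamma$, so $\nu\in\cU$. By
Theorem~\ref{thm:toeplitz}, $Y$ is minimal and is an almost 1-1 extension of an
odometer. Thus it is strictly ergodic, $\nu$ is ergodic, and $\supp\nu=Y$. If
$c=-1$, then $Y$ is an odometer. If $c\geq0$, the variational principle gives
$h_\nu(T)=\htop(Y,T)=c$.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
By transitivity, the support of every invariant measure lies in one
chain-recurrent class; this is the only use of transitivity. Theorem~B$'$(1)
gives the first assertion of Theorem~A. The second follows because the ergodic
measures form a $G_\delta$ set.

An odometer has entropy zero and is an almost 1-1 extension of itself, so
Theorem~B$'$(1) also gives Theorem~B for $c=0$. If $0<c\leq h_\mu(T)$, choose
real numbers $0\leq c_n<c$ with $c_n\to c$. This is possible also for
$c=\infty$. Theorem~B$'$(2) gives ergodic measures $\mu_n$ with supports of the
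required kind, such that $D(\mu_n,\mu)<1/n$ and $h_{\mu_n}(T)=c_n$.
\end{proof}

\begin{proof}[Proof of Corollary C$'$]
By the variational principle there is $\mu'\in M_T(X)$ with $h_{\mu'}(T)>c$. Any
$\mu\in V_c$ is the limit, as $t\downarrow0$, of the measures
$(1-t)\mu+t\mu'$, which have entropy greater than $c$. Applying Theorem~B$'$(2)
to these measures proves (1). Under upper semi-continuity, the sets
$\{\mu\colon h_\mu(T)<c+1/n\}$ are open. The ergodic measures of entropy $c$
then form a $G_\delta$ subset of $V_c$, which is dense by (1).
\end{proof}

\begin{rem}
The value $c=h_\mu(T)$ cannot be allowed in Theorem~B$'$(2). The full shift on
two symbols has exactly one invariant measure of entropy $\log2$, and its
support is not minimal.
\end{rem}

\begin{rem}
The support of an ergodic measure is a transitive subsystem, so it lies in one
chain-recurrent class. Since the supremum in the variational principle can be
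taken over ergodic measures, Theorem~B$'$ shows that every system with the
shadowing property, transitive or not, has strictly ergodic subsystems of all
entropies in $[0,\htop(X,T))$.
\end{rem}

\end{document}
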